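# Hexagons with cut off corners: a short proof by exchanging two factorials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu and Krattenthaler found product formulas for the number of lozenge tilings of a hexagon with two corners cut off. We give a short proof that derives the product instead of verifying it. The identity $(1-z)^{-r}=(1+z)^r(1-z^2)^{-r}$ writes each entry of the lattice path matrix as a sum. Exchanging two factorials in this sum is a triangular change of basis, and it turns the determinant into a Vandermonde determinant.

## 1. Introduction

Write $(z)_j=z(z+1)\cdots(z+j-1)$ and $z^{\underline j}=z(z-1)\cdots(z-j+1)$. Put $z!=\Gamma(z+1)$, so that $1/z!=0$ when $z$ is a negative integer.

For positive integers $a,b,c$, take the hexagon on the triangular lattice with sides $b,a,c,b,a,c$, listed counterclockwise from the bottom. To *cut off* a corner where sides of lengths $d\le d'$ meet is to remove from it the staircase of lozenges of shape $(d-1,d-2,\dots,1)$. Cutting off the northwestern and eastern corners gives the region $H_{\rm d}(a,b,c)$. Cutting off the two top corners gives $H_{\rm a}(a,b,c)$. Let $L$ denote the number of lozenge tilings, and put

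$$P_n(x,y)=\prod_{j=1}^n\frac{(j-1)!\,(x+y+2j)!\,(x-y+2j+1)_j\,(x+2y+3j+1)_{n-j}}{(x+n+2j)!\,(y+n-j)!}.$$

**Theorem 1** (Ciucu and Krattenthaler [4, Theorems 1.1, 1.6 and 1.10]).

(a) *If $b\le a\le c$, then $L(H_{\rm d}(a,b,c))=(-1)^{b(b+1)/2}P_b(a-2b-1,\,b+c+1)$.*

(b) *If $b\ge a+c-1$, then $L(H_{\rm a}(a,b,c))=P_a(b-a,\,c)$.*

(c) *For integers $n\ge1$ and $x,y\ge0$,*

$$\det_{1\le i,j\le n}\left(\binom{x+y+j}{x-i+2j}-\binom{x+y+j}{x+i+2j}\right)=P_n(x,y).$$

### Earlier proofs

The passage from tilings to a determinant is standard. The difficulty lies in evaluating the determinant.

The first proof [5] identifies the factors one at a time. It uses a ${}_4F_3$ summation of Andrews and Burge [2], Bailey's ${}_4F_3$ transformation and Gosper's algorithm.

The proof in [4] converts the determinant into a value, at a negative argument, of

$$K_n(x,y)=\det_{0\le i,j<n}\left(\frac{(x+y+i+j-1)!}{(x+2i-j)!\,(y+2j-i)!}\right).$$

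Krattenthaler [8, Theorem 10] evaluated $K_n$, generalizing a result of [2]. Amdeberhan [1] then gave a short proof by condensation, reproduced in [6, Theorem 2.1]. In that proof the Desnanot–Jacobi identity gives

$$K_n(x,y)K_{n-2}(x+1,y+1)=K_{n-1}(x,y)K_{n-1}(x+1,y+1)-K_{n-1}(x+2,y-1)K_{n-1}(x-1,y+2),$$

and one checks that the product formula, known in advance, satisfies the same recurrence. The reduction in [4] followed by this argument is the simplest earlier proof of Theorem 1 that I know.

The conjectures and the open problem of [4] concern other regions. They were settled by Ciucu and Fischer [3] and by Yan [12].

### What is new

The new step is the determinant evaluation in Section 2. We show that the matrix is a product

$$\text{(triangular)}\cdot\text{(Vandermonde)}\cdot\text{(triangular)},$$

and the linear factors in the answer appear as diagonal entries of the triangular matrices.

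Compared with condensation, this removes the Desnanot–Jacobi identity, the induction on $n$, the need to know the answer beforehand, and the verification of a relation among six products. The conversion to $K_n$ at a negative argument also disappears. What remains is one comparison of coefficients and one use of partial fractions.

Section 3 follows the lattice path encoding of [4]. It uses only the ballot formula and the Lindström–Gessel–Viennot lemma, and assumes no result of [4]. Section 4, which is not needed for Theorem 1, obtains the weighted formulas of [4] for these regions and the evaluation of $K_n$ from the same determinant.

The individual tools are classical, including the binomial convolution behind Lemma 2. For other uses of triangular factors in determinant evaluations, see [9] and [11].

## 2. The determinant

For real $q$ and integer $r$ with $q+r>0$, put

$$f(q,r)=\frac{(q+r-1)!}{q!\,r!}.$$

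In all sums, $k$ and $l$ are nonnegative integers.

**Lemma 2.** *If $q$ is not an integer, then*

$$f(q,r)=\frac12\sum_{k+l=r}\frac{(m+r-1)!}{k!\,l!\,m!},\qquad\text{where } m=\frac{q-l}2 .$$

*Proof.* Both sides are $0$ if $r<0$, and both are $1/q$ if $r=0$. For $r\ge1$, multiplying by $r$ turns the claim into

$$\binom{q+r-1}{r-1}=\frac12\sum_{l=0}^r\binom rl\binom{m+r-1}{r-1},$$

in which every term is a polynomial in $q$. For an integer $q\ge r$, compare the coefficients of $z^q$ in

$$(1-z)^{-r}=(1+z)^r(1-z^2)^{-r}.$$

This shows that the terms with $l\equiv q\pmod 2$ add up to $\binom{q+r-1}{r-1}$. So the terms with even $l$ have this sum for infinitely many $q$, and hence for all $q$. The same holds for odd $l$. ∎

**Proposition 3.** *Let $n\ge1$ and $t\ge n-1$ be integers, and let $s$ be real with $s+t>2n-2$. The matrix $M=\big(f(s+2j-i,\;t-i-j)\big)_{0\le i,j<n}$ has determinant*

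$$\det M=\prod_{j=0}^{n-1}\frac{j!\,(s+t-2j-1)!\,(s+2t-2j)^{\underline j}\,(t-s-2j)^{\underline j}}{(s+2j)!\,(t-j)!}.\tag{1}$$

*Proof.* Both sides are continuous in $s$, so we may assume that $s$ is irrational. We compare $M$ with the matrix

$$N_{ij}=f(s+j,\;t-i-j)=\frac{(s+t-i-1)!}{(t-i)!}\cdot(t-i)^{\underline j}\cdot\frac1{(s+j)!}.$$

Since $z^{\underline j}$ is monic of degree $j$, the determinant of the middle factor is the Vandermonde determinant of $t,t-1,\dots,t-n+1$. Hence

$$\det N=\prod_{j=0}^{n-1}\frac{(-1)^j\,j!\,(s+t-j-1)!}{(s+j)!\,(t-j)!}.\tag{2}$$

*The exchange.* Apply Lemma 2 to $M_{ij}$, naming the summation variables $(k-j,\,l-i)$. Apply it also to $N_{ij}$, naming them $(k-i,\,l-j)$. In both cases $k+l=t$, and the $m$ of the lemma becomes $m+j$, where from now on $m=(s-l)/2$. With $w=\dfrac{(m+t-1)!}{2\,k!\,l!\,m!}$, we obtain

$$M_{ij}=\sum_{k+l=t}w\cdot\frac{l^{\underline i}}{(m+t-1)^{\underline i}}\cdot\frac{k^{\underline j}}{(m+1)_j},\qquad N_{ij}=\sum_{k+l=t}w\cdot\frac{k^{\underline i}}{(m+t-1)^{\underline i}}\cdot\frac{l^{\underline j}}{(m+1)_j}.\tag{3}$$

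(The terms in which a shifted variable is negative vanish.) The two sums differ only by the exchange of $k$ and $l$ in the numerators.

*The exchange is triangular.* Regard the fractions in (3) as rational functions of $m$, through $l=s-2m$ and $k=t-s+2m$. By partial fractions, both $k^{\underline j}/(m+1)_j$ and $l^{\underline j}/(m+1)_j$ lie in the span of

$$1,\ \frac1{m+1},\ \dots,\ \frac1{m+j}.$$

For $j\ge1$, both do have a pole at $m=-j$, because $s$ is irrational. So the functions $l^{\underline h}/(m+1)_h$ with $0\le h\le j$ form a basis of this span, and

$$\frac{k^{\underline j}}{(m+1)_j}=\sum_{h\le j}C_{hj}\,\frac{l^{\underline h}}{(m+1)_h},\qquad C_{jj}=\frac{k^{\underline j}}{l^{\underline j}}\bigg|_{m=-j}=\frac{(t-s-2j)^{\underline j}}{(s+2j)^{\underline j}}.$$

The value of $C_{jj}$ comes from multiplying by $(m+1)_j$ and setting $m=-j$. The same argument with the poles $1-t,\dots,i-t$ gives

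$$\frac{l^{\underline i}}{(m+t-1)^{\underline i}}=\sum_{h\le i}R_{ih}\,\frac{k^{\underline h}}{(m+t-1)^{\underline h}},\qquad R_{ii}=\frac{l^{\underline i}}{k^{\underline i}}\bigg|_{m=i-t}=\frac{(s+2t-2i)^{\underline i}}{(-1)^i\,(s+t-2i)_i}.$$

Substituting these expansions in (3) gives $M=RNC$, with $R$ and $C$ triangular. Therefore $\det M=\det N\cdot\prod_jR_{jj}C_{jj}$. By (2) this is (1), since

$$(s+j)!\,(s+2j)^{\underline j}=(s+2j)!\qquad\text{and}\qquad\frac{(s+t-j-1)!}{(s+t-2j)_j}=(s+t-2j-1)!.\qquad∎$$

## 3. Proof of Theorem 1

We first restate (1) in the notation of Theorem 1. For integers $q,r$ with $q+r>0$, define the ballot number

$$B(q,r)=(q-r)f(q,r)=\binom{q+r-1}{q-1}-\binom{q+r-1}{q}.$$

Note that $B(r,q)=-B(q,r)$.

**Corollary 4.** *For integers $x,y$ with $y\ge0$ and $x+y\ge0$,*

$$\det_{1\le i,j\le n}B(x+i+2j,\;y+i-j)=P_n(x,y).$$

*Proof.* Put $s=x+n+2$ and $t=y+n-1$. The substitution $(i,j)\to(n-i,\,j+1)$ reverses the rows and turns the entries into $(s-t+3j)M_{ij}$, for $0\le i,j<n$. The reversal has sign $\prod_{j=0}^{n-1}(-1)^j$, and

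$$(-1)^j(s-t+3j)\,(t-s-2j)^{\underline j}=(s-t+2j)_{j+1}.$$

By (1), the determinant is therefore

$$\prod_{j=0}^{n-1}\frac{j!\,(x-y+2j+3)_{j+1}}{(x+n+2j+2)!\,(y+n-j-1)!}\ \cdot\ \prod_{j=0}^{n-1}(x+y+2n-2j)!\,(x+2y+3n-3j+1)_j .$$

Replace $j$ by $j-1$ in the first product and by $n-j$ in the second. ∎

### Parts (a) and (b)

We use the Lindström–Gessel–Viennot lemma [7, 10] in the following form. Take $n$ sources and $n$ sinks in a finite acyclic directed graph with edge weights. Suppose that vertex-disjoint paths can join the sources to the sinks only in the given order. Then the total weight of such families is the determinant whose $(i,j)$ entry is the total weight of the paths from source $i$ to sink $j$.

Rotate $H_{\rm a}$ clockwise by $60^\circ$, so that both regions have their eastern corner cut off. In a tiling, the lozenges with horizontal sides form disjoint ribbons that start on the bottom side, and these ribbons determine the tiling. Record each ribbon by the midpoints of its horizontal edges. Put the origin at the midpoint of the rightmost bottom edge. Write a step up and to the right as $(1,0)$, called *east*, and a step up and to the left as $(0,1)$, called *north*.

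The tilings become the families of $n$ disjoint paths in the half-plane $Y\ge X-1$ from the points $u_i=(1-i,\,i-1)$ to the points $v_j$, for $1\le i,j\le n$, where

$$\begin{aligned}H_{\rm d}:&\quad n=b,\qquad v_j=(a-2j+2,\;c+j-1),\\ H_{\rm a}:&\quad n=a,\qquad v_j=(c-j+1,\;b-a+2j-1).\end{aligned}$$

The half-plane condition expresses the eastern cut. The other cut fixes the end points and imposes nothing further. Indeed, the points it removes lie due east (for $H_{\rm d}$) or due north (for $H_{\rm a}$) of some $v_j$, and no end point can be reached from them.

As in [4], move each starting point down to $u_i'=(1-i,\,-i)$, on the boundary of the half-plane. A path from $u_i'$ meets the line $X+Y=0$ at one of $u_1,\dots,u_i$. In a disjoint family it must therefore go straight north to $u_i$, so the number of families is unchanged. Both $u_1,\dots,u_n$ and $v_1,\dots,v_n$ run from southeast to northwest, so disjoint paths can join them only in this order.

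By the ballot formula, the number of paths in the half-plane from $u_i'$ to $v_j=(X,Y)$ is $B(Y+i+1,\,X+i-1)$. Hence

$$L(H_{\rm a})=\det_{1\le i,j\le a}B(b-a+i+2j,\;c+i-j),\qquad L(H_{\rm d})=\det_{1\le i,j\le b}B(c+i+j,\;a+1+i-2j).$$

The first determinant is $P_a(b-a,c)$ by Corollary 4, which proves (b).

In the second, replace $j$ by $b+1-j$. The entries become $-B(x+i+2j,\,y+i-j)$, with $x=a-2b-1$ and $y=b+c+1$. The total sign is $(-1)^{\binom b2+b}$, and $x+y=a-b+c>0$. Corollary 4 now gives (a).

### Part (c)

The $(i,j)$ entry is the constant term of $(z^i-z^{-i})(1+z)^{x+y+j}z^{-x-2j}$. The Laurent polynomial

$$(z-z^{-1})(z+2+z^{-1})^{i-1}=(z-1)(1+z)^{2i-1}z^{-i}$$

changes sign under $z\to1/z$ and has top term $z^i$. It is therefore $z^i-z^{-i}$ plus a combination of the $z^h-z^{-h}$ with $1\le h<i$. Using it in place of $z^i-z^{-i}$ does not change the determinant. The new entry is $B(x+i+2j,\,y+i-j)$, and Corollary 4 applies. This completes the proof of Theorem 1. ∎

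For example, part (a) with $a=b=c=1,2,3$ gives $2$, $11$ and $170$ tilings.

## 4. Two further consequences

### The weighted counts

Let $L^*_*$ be the count in which every lozenge that fits an indentation of either zigzag cut has weight $1/2$. In the coordinates of Section 3, these lozenges are of two kinds.

- Along the eastern cut, they are centred at $(h,h-1)$ for $1\le h\le e$, where $e=a$ for $H_{\rm d}$ and $e=c$ for $H_{\rm a}$. Such a lozenge is present exactly when no path visits its centre.
- Along the other cut, they correspond to last steps in the *marked direction*, which is east for $H_{\rm d}$ and north for $H_{\rm a}$.

So, apart from an overall factor $2^{-e}$, a path gets a factor $2$ for each return to the line $Y=X-1$, and a factor $1/2$ if its last step has the marked direction.

As in [4], the factors $2$ count the choices of whether to reflect each completed excursion in that line. These choices produce every unrestricted path from $u_i'$ to $v_j$ exactly once. They do not affect the last step, since $v_j$ is strictly above the line. If such a path has $q$ steps in the marked direction and $r$ other steps, the matrix entry is therefore

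$$\binom{q+r-1}{q}+\frac12\binom{q+r-1}{q-1}=\frac{q+2r}2\,f(q,r).$$

For $H_{\rm d}$ we have $(q,r)=(a+1+i-2j,\;c-1+i+j)$. Substitute $(i,j)\to(b-i,\,b-j)$ and put $(s,t)=(a-b+1,\;2b+c-1)$.

For $H_{\rm a}$ we have $(q,r)=(b-a-1+i+2j,\;c+i-j)$. Substitute $(i,j)\to(a-i,\,j+1)$, which contributes the sign $(-1)^{\binom a2}$, and put $(s,t)=(b+1,\;a+c-1)$.

In both cases the entry becomes $\frac12(s+2t-3i)M_{ij}$. Under the hypotheses of Theorem 1(a) and 1(b) respectively, (1) gives

$$L^*_*(H_{\rm d})=2^{-a-b}\prod_{j=0}^{b-1}\frac{j!\,(a+b+c-2j-1)!\,(a+3b+2c-3j-1)_{j+1}\,(3b+c-a-3j-1)_j}{(a-b+2j+1)!\,(2b+c-j-1)!},$$

$$L^*_*(H_{\rm a})=2^{-a-c}\prod_{j=0}^{a-1}\frac{j!\,(a+b+c-2j-1)!\,(2a+b+2c-3j-1)_{j+1}\,(b-a-c+2j+2)_j}{(b+2j+1)!\,(a+c-j-1)!}.$$

Up to the indexing of the factors, these are Theorems 1.2 and 1.7 of [4].

### Krattenthaler's determinant

Multiply row $i$ of $M$ by $t!/(s+t-2i-1)!$ and column $j$ by $(s+2j)!$. For large integers $s$ and $t$, identity (1) becomes

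$$\det_{0\le i,j<n}\Big((s+t-2i)_j\,(s+2j)^{\underline i}\;t^{\underline{i+j}}\Big)=\prod_{j=0}^{n-1}j!\;t^{\underline j}\,(s+2t-2j)^{\underline j}\,(t-s-2j)^{\underline j}.$$

Both sides are polynomials, so this holds for all $s$ and $t$. Let $x,y\ge0$ with $x+y>0$, and put $s=y$ and $t=-x-y$. Multiply row $i$ by $(-1)^i(x+y-1)!/(x+2i)!$ and divide column $j$ by $(y+2j)!$. The result is

$$K_n(x,y)=\prod_{j=0}^{n-1}\frac{j!\,(x+y+j-1)!\,(2x+y+2j)_j\,(x+2y+2j)_j}{(x+2j)!\,(y+2j)!}.$$

This is Krattenthaler's evaluation. With $x$ and $y$ each increased by $1$, it is Theorem 1.9 of [4].

## References

1. T. Amdeberhan, *Lewis strikes again!*, electronic manuscript, 1997.
2. G. E. Andrews and W. H. Burge, Determinant identities, *Pacific J. Math.* 158 (1993), 1–14.
3. M. Ciucu and I. Fischer, Proof of two conjectures of Ciucu and Krattenthaler on the enumeration of lozenge tilings of hexagons with cut off corners, arXiv:1309.4640.
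4. M. Ciucu and C. Krattenthaler, Enumeration of lozenge tilings of hexagons with cut off corners, *J. Combin. Theory Ser. A* 100 (2002), 201–231; arXiv:math/0104058.
5. M. Ciucu and C. Krattenthaler, A non-automatic (!) application of Gosper's algorithm evaluates a determinant from tiling enumeration, *Rocky Mountain J. Math.* 32 (2002), no. 2; arXiv:math/0011047.
6. M. Ciucu and C. Krattenthaler, Plane partitions II: 5½ symmetry classes, *Adv. Stud. Pure Math.* 28 (2000); arXiv:math/9808018.
7. I. Gessel and G. Viennot, Binomial determinants, paths, and hook length formulae, *Adv. Math.* 58 (1985), 300–321.
8. C. Krattenthaler, Determinant identities and a generalization of the number of totally symmetric self-complementary plane partitions, *Electron. J. Combin.* 4(1) (1997), R27.
9. C. Krattenthaler, Advanced determinant calculus, *Sém. Lothar. Combin.* 42 (1999), B42q.
10. B. Lindström, On the vector representations of induced matroids, *Bull. London Math. Soc.* 5 (1973), 85–90.
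11. H. Rosengren, An elliptic determinant transformation, arXiv:math/0505248.
12. J. Yan, Exact enumeration of lozenge tilings of a triangular region, arXiv:2607.05233.
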